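\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{{\sc Proof.} \quad}
\newcommand{\proofof}[1]{{\sc Proof} of Theorem \ref{#1}. \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Lam}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\tm}{T_{max}}
\allowdisplaybreaks

\begin{document}
\title{A short proof of $L^\infty$ blow-up in the\\
Jordan--Moore--Gibson--Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note concerns the Dirichlet problem for
\[
  \tau u_{ttt}+\alpha u_{tt}=\beta\Delta u_t+\gamma\Delta u+(f(u))_{tt}
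\]
in a bounded smooth domain $\Om\subset\R^n$, $n\le3$, with positive $\tau,\beta,\gamma$, real $\alpha$,
and $f\in C^3(\R)$ vanishing at the origin. Nikoli\'c and Winkler showed that sufficiently regular data
generate a unique maximal strong solution, and that
\[
  \tm<\infty \quad\mbox{implies}\quad \limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty.
  \qquad\qquad(\star)
\]
First, this theorem is derived from a single integral equation in which the nonlinearity is not
differentiated. No approximation scheme, compactness argument or energy functional is needed, and
$(\star)$ follows from one application of Gronwall's lemma. The proof covers data in
$W^{2,2}\times W^{2,2}\times W^{1,2}$, instead of $W^{4,2}\times W^{2,2}\times W^{2,2}$.\\[5pt]
Second, the same equation is used to recover their result that for convex and suitably superlinear $f$,
large data lead to blow-up before any prescribed time.
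\end{abstract}

\section{Introduction}

When a nonlinearity stands under two time derivatives, one expects that a bound for the solution
alone will not prevent its derivatives from becoming singular. For a third-order model of nonlinear
acoustics, Nikoli\'c and Winkler \cite{NW} found that such a bound does suffice. The aim of this note is
to obtain their results by the elementary methods that apply to ordinary differential equations.

\medskip
{\bf The Jordan--Moore--Gibson--Thompson equation.} \quad
The problem in question is
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  \tau u_{ttt}+\alpha u_{tt}=\beta\Delta u_t+\gamma\Delta u+\big(f(u)\big)_{tt},
     & x\in\Om,\ t>0,\\[1mm]
  u=0, & x\in\partial\Om,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x),\quad u_{tt}(x,0)=u_2(x),\qquad & x\in\Om.
  \end{array}\right.
\end{equation}
For $f(u)=ku^2$ this is the Westervelt form of the Jordan--Moore--Gibson--Thompson (JMGT) equation
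\cite{Jordan}, which describes the acoustic pressure $u$ in a medium with thermal relaxation time $\tau$.
For $f\equiv0$ it is the linear Moore--Gibson--Thompson (MGT) equation. The modeling background is
reviewed in \cite{Ksurvey}.

\medskip
{\bf State of the art.} \quad
The semigroup theory of the MGT equation was developed in \cite{KLM,MMT}, where it is exploited that
$u_t+\frac{\gamma}{\beta}u$ solves a perturbed wave equation. Cosine operators and Volterra equations
were used to study regularity in the linear problem in \cite{BP,BE}. For the quadratic JMGT equation,
global small-data solutions were constructed in the dissipative case in \cite{KLP}, and a local theory
in the class (\ref{init}) below can be found in \cite{KN}. The usual approach estimates $(f(u))_{tt}$ in
terms of an energy that controls $u$, $u_t$ and $u_{tt}$ together; see \cite[Section 3]{Ksurvey}.

The $L^\infty$ extensibility criterion, and the resulting detection of $L^\infty$ blow-up, are due to
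\cite{NW}. There a solution is built by Galerkin approximation and compactness. Assuming it to be bounded,
the authors then estimate $\Delta u$, next $\nabla u_t$, and finally $\Delta u_t$ and $\nabla u_{tt}$.
Together with the uniqueness proof this takes five energy functionals, two of which have to be regularized
by resolvents. The same strategy has recently been carried over to a fourth-order equation \cite{BD}.
Other extensibility criteria, for a fractionally damped model and again based on energy estimates, are
given in \cite{MS}.

\medskip
{\bf Main results.} \quad
Our first theorem contains \cite[Theorem 1.1]{NW}. It dispenses with the hypotheses $u_0\in W^{4,2}(\Om)$
and $u_2\in W^{2,2}(\Om)$ made there, and it yields continuity in time of the highest derivatives.
Uniqueness holds in the full class of strong solutions considered in \cite{NW}.

\begin{theo}\label{theo1}
Let $\Om\subset\R^n$, $n\le3$, be a bounded smooth domain, let $\tau,\beta,\gamma$ be positive and
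$\alpha\in\R$, and let
\begin{equation}\label{f}
  f\in C^3(\R) \qquad\mbox{with}\qquad f(0)=0.
\end{equation}
For all initial data
\begin{equation}\label{init}
  u_0,\,u_1\in W^{2,2}(\Om)\cap W_0^{1,2}(\Om) \qquad\mbox{and}\qquad u_2\in W_0^{1,2}(\Om)
\end{equation}
there is $\tm\in(0,\infty]$ such that (\ref{0}) has exactly one strong solution $u$ in $\Om\times(0,\tm)$,
as specified in Definition \ref{DS}. This solution satisfies
\begin{equation}\label{reg}
  u\in C^1\big([0,\tm);W^{2,2}(\Om)\big)\cap C^2\big([0,\tm);W_0^{1,2}(\Om)\big)
  \cap C^3\big([0,\tm);L^2(\Om)\big),
\end{equation}
every strong solution with the same data is a restriction of it, and
\begin{equation}\label{ext}
  \tm<\infty \quad\mbox{implies}\quad \limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty.
\end{equation}
\end{theo}

Let $(e_i)_{i\ge1}$ be an orthonormal basis of $L^2(\Om)$ consisting of Dirichlet eigenfunctions of
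$-\Delta$, with eigenvalues $0<\lambda_1<\lambda_2\le\dots$ and with $e_1>0$ in $\Om$.
Our second theorem is \cite[Theorem 1.2]{NW}, extended to the class (\ref{init}).

\begin{theo}\label{theo2}
In the setting of Theorem \ref{theo1}, assume in addition that
\begin{equation}\label{f1}
  f''\ge0\ \mbox{ on }\R,\qquad
  \lim_{\xi\to+\infty}\frac{f(\xi)}{\xi}=+\infty
  \qquad\mbox{and}\qquad
  \int_{\xi_0}^\infty\frac{d\xi}{f(\xi)}<\infty\ \mbox{ for some }\xi_0>0.
\end{equation}
Then there are positive thresholds $K_0(T_0)$, $K_1(u_0)$ and $K_2(u_1)$ with the following property:
If $T_0>0$, and if the data satisfy (\ref{init}) and
\begin{equation}\label{large}
  \io u_0e_1>K_0(T_0),\qquad \io u_1e_1>K_1(u_0)\qquad\mbox{and}\qquad \io u_2e_1>K_2(u_1),
\end{equation}
then $\tm\le T_0$ and $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
\end{theo}

Both proofs rest on one reformulation. With $\Delta$ denoting the Dirichlet Laplacian, put
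\begin{equation}\label{bg}
  b:=\frac{\gamma}{\beta},\qquad
  g(\xi):=b\xi+\frac{f(\xi)-\alpha\xi}{\tau}
  \qquad\mbox{and}\qquad
  \Lam:=\Big(-\frac{\beta}{\tau}\Delta\Big)^{\frac12}.
\end{equation}
After division by $\tau$, the differential equation in (\ref{0}) reads
\begin{equation}\label{W}
  \big(u_t+bu-g(u)\big)_{tt}+\Lam^2(u_t+bu)=0.
\end{equation}
This is a wave equation for $p:=u_t+bu-g(u)$ with source $-\Lam^2g(u)$. Duhamel's formula absorbs one of
the two factors $\Lam$, and the time integration that leads from $u_t$ to $u$ absorbs the other.
As will be proved in Lemma \ref{lem_equiv}, the outcome is
\begin{equation}\label{V}
  u(t)=h(t)+\int_0^t\Big\{\cos\big((t-s)\Lam\big)\,g(u(s))-bu(s)\Big\}\,ds,
\end{equation}
where $h$, given in (\ref{h}), depends only on the data. The kernel in (\ref{V}) is bounded and no
derivative of $u$ occurs. Thus the equation can be solved in the single space
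$W^{2,2}(\Om)\cap W_0^{1,2}(\Om)$, and continuing a solution requires no estimate for $u_t$ or $u_{tt}$.

What we add is the reduction of the nonlinear problem to (\ref{V}); the individual tools are known.
The idea of integrating twice in time in order to free $f(u)$ of derivatives, and the Moser-type estimate
(\ref{tame}), are both central in \cite[Lemmas 3.1 and 3.3]{NW}. The combination $u_t+bu$ and the use of
cosine operators come from the linear theory quoted above. Lemmas \ref{lem_ex} and \ref{lem_lip} adapt
standard arguments for semilinear evolution equations (\cite{Segal}, \cite[Chapter 4]{CH}), with
Bielecki's weighted norm \cite{Bielecki}. Blow-up is obtained, as in \cite{NW}, by Kaplan's eigenfunction
method \cite{Kaplan}. No result on the MGT or JMGT equation is used below.

We solve (\ref{V}) in Section \ref{sec2} and prove (\ref{ext}) for its solution in Section \ref{sec3}.
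Section \ref{sec4} shows that (\ref{V}) is equivalent to (\ref{0}), which gives Theorem \ref{theo1}.
Theorem \ref{theo2} is proved in Section \ref{sec5}.

\section{Local existence and extensibility for the integral equation}\label{sec2}

The hypotheses of Theorem \ref{theo1} are in force from now on, and we write $u(t)$ for $u(\cdot,t)$.
Our notion of solution is that of \cite[Definition 2.1]{NW}.

\begin{defi}\label{DS}
Let $T\in(0,\infty]$. A {\em strong solution} of (\ref{0}) in $\Om\times(0,T)$ is a function $u$ with
\begin{equation}\label{regS}
  \left\{\begin{array}{l}
  u,\,u_t\in C^0([0,T);W_0^{1,2}(\Om)\cap C^0(\bom))\cap L^\infty_{loc}([0,T);W^{2,2}(\Om)),\\[1mm]
  u_{tt}\in C^0([0,T);L^2(\Om))\cap L^\infty_{loc}([0,T);W_0^{1,2}(\Om)),\\[1mm]
  u_{ttt}\in L^\infty_{loc}([0,T);L^2(\Om))
  \end{array}\right.
\end{equation}
which satisfies $(u,u_t,u_{tt})(0)=(u_0,u_1,u_2)$ and
\begin{equation}\label{00}
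  \tau u_{ttt}+\alpha u_{tt}=\beta\Delta u_t+\gamma\Delta u+f'(u)u_{tt}+f''(u)u_t^2
  \qquad\mbox{a.e.~in }\Om\times(0,T).
\end{equation}
\end{defi}

The operator $\Lam$ acts by $\Lam e_i=\omega_ie_i$, where $\omega_i:=(\beta\lambda_i/\tau)^{1/2}$.
We work in the Hilbert spaces $X_k:=D(\Lam^k)$ with $\|\vp\|_{X_k}:=\|\Lam^k\vp\|_{L^2(\Om)}$.
By elliptic regularity,
\[
  X_0=L^2(\Om),\qquad X_1=W_0^{1,2}(\Om)\qquad\mbox{and}\qquad X_2=W^{2,2}(\Om)\cap W_0^{1,2}(\Om),
\]
with equivalent norms. Besides Banach's fixed point theorem and the inequalities of Gronwall and Jensen,
we use the following textbook facts.
\begin{itemize}
\item[(F1)] Since $n\le3$, we have $X_2\hookrightarrow C^0(\bom)$. Moreover, the Gagliardo--Nirenberg
  inequality \cite{Nirenberg} provides $C>0$ such that
  $\|\nabla\vp\|_{L^4(\Om)}^2\le C\|\vp\|_{L^\infty(\Om)}\|\vp\|_{X_2}$ for all $\vp\in X_2$.
\item[(F2)] The operators $\cos(t\Lam)$ and $\sin(t\Lam)$, which multiply $e_i$ by $\cos(\omega_it)$ and
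  $\sin(\omega_it)$, have norm at most $1$ on each $X_k$ and are strongly continuous in $t$. Applied to
  an element of $X_{k+1}$, they give $X_k$-valued $C^1$ functions of $t$ with the usual derivatives.
  This is immediate from Parseval's identity and dominated convergence.
\item[(F3)] A function on $[0,T)$ with values in a Hilbert space is locally Lipschitz continuous if and
  only if it is (the continuous representative of) an element of $W^{1,\infty}_{loc}$; see
  \cite[Section 1.4]{CH}.
\end{itemize}

The next lemma collects the properties of the nonlinearity that we need.

\begin{lem}\label{lem_g}
The map $\vp\mapsto g(\vp)$ sends $X_2$ into itself and is Lipschitz continuous on bounded subsets of
$X_2$, and there is $C>0$ such that
\begin{equation}\label{tame}
  \|g(\vp)\|_{X_2}\le C\Big\{\|g'(\vp)\|_{L^\infty(\Om)}
  +\|g''(\vp)\|_{L^\infty(\Om)}\|\vp\|_{L^\infty(\Om)}\Big\}\,\|\vp\|_{X_2}
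  \qquad\mbox{for all }\vp\in X_2.
\end{equation}
Furthermore, $(\vp,\psi)\mapsto g'(\vp)\psi$ is continuous from $X_2\times X_2$ to $X_1$.
\end{lem}
\proof
Let $\vp\in X_2$. By (F1) and the chain rule, $g(\vp)$ belongs to $W^{2,2}(\Om)$. It vanishes on
$\partial\Om$ because $g(0)=0$, and
\begin{equation}\label{chain}
  \Delta g(\vp)=g'(\vp)\Delta\vp+g''(\vp)|\nabla\vp|^2 .
\end{equation}
Together with (F1), this gives (\ref{tame}). By (F1) and since $g\in C^3(\R)$, each of the factors
\[
  g'(\vp),\,g''(\vp)\in L^\infty(\Om),\qquad \nabla\vp\in L^4(\Om;\R^n),\qquad \Delta\vp\in L^2(\Om)
\]
is a bounded Lipschitz function of $\vp$ on bounded subsets of $X_2$. By H\"older's inequality, the same
is true of the right-hand side of (\ref{chain}) in $L^2(\Om)$. The last claim follows in the same way from
$\nabla(g'(\vp)\psi)=g'(\vp)\nabla\psi+g''(\vp)\psi\nabla\vp$ and $\psi|_{\partial\Om}=0$.
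\qed

In view of this lemma and (\ref{init}), the initial data for (\ref{W}) satisfy
\begin{equation}\label{p01}
  p_0:=u_1+bu_0-g(u_0)\in X_2 \qquad\mbox{and}\qquad p_1:=u_2+bu_1-g'(u_0)u_1\in X_1 .
\end{equation}
We define the free term in (\ref{V}) by
\begin{equation}\label{h}
  h(t):=u_0+\Lam^{-1}\sin(t\Lam)\,p_0+\Lam^{-2}\big(1-\cos(t\Lam)\big)p_1,\qquad t\ge0.
\end{equation}
By (F2), $h\in C^1([0,\infty);X_2)$ with $h'(t)=\cos(t\Lam)p_0+\Lam^{-1}\sin(t\Lam)p_1$, and both $h$ and
$h'$ are bounded in $X_2$. We can now solve (\ref{V}) as in the Picard--Lindel\"of theorem.

\begin{lem}\label{lem_ex}
There are $\tm\in(0,\infty]$ and a solution $u\in C^0([0,\tm);X_2)$ of (\ref{V}) such that every solution
of (\ref{V}) in $C^0([0,T);X_2)$, $T\in(0,\infty]$, is a restriction of $u$, and such that
\begin{equation}\label{ext0}
  \tm<\infty \quad\mbox{implies}\quad \sup_{t\in[0,\tm)}\|u(t)\|_{X_2}=\infty.
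\end{equation}
\end{lem}
\proof
For $R>0$ let $P_R$ be the nearest point projection of the Hilbert space $X_2$ onto its closed ball of
radius $R$ about $0$. As $P_R$ is nonexpansive, Lemma \ref{lem_g} shows that $\vp\mapsto g(P_R\vp)$ has a
global Lipschitz constant $\ell$ on $X_2$. Replace $g(u(s))$ in (\ref{V}) by $g(P_Ru(s))$, and let
$\mu:=2(\ell+b)$. For each finite $T$, the right-hand side then defines a contraction of $C^0([0,T];X_2)$
in the norm $\max_{t\in[0,T]}e^{-\mu t}\|u(t)\|_{X_2}$, because of (F2) and
\[
  e^{-\mu t}\int_0^t(\ell+b)e^{\mu s}\,ds\le\frac12 .
\]
The unique fixed points for different $T$ fit together to a function $u^R\in C^0([0,\infty);X_2)$ with
$u^R(0)=u_0$.

Thus a function in $C^0([0,T];X_2)$ whose $X_2$ norm never exceeds $R$ solves (\ref{V}) on $[0,T]$ if and
only if it equals $u^R$ there. Taking $R$ large, we see that (\ref{V}) has a local solution and that any
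two solutions agree wherever both are defined. Let $u$ be the union of all solutions on half-open
intervals, and let $[0,\tm)$ be its domain. Suppose that $\tm<\infty$ and that $\|u(t)\|_{X_2}\le R-1$ on
$[0,\tm)$ for some $R$. Then $u=u^R$ on $[0,\tm)$, and by continuity $\|u^R(t)\|_{X_2}\le R$ up to some
time beyond $\tm$. So $u^R$ solves (\ref{V}) on a longer interval, which is impossible.
\qed

\section{Absence of gradient blow-up}\label{sec3}

For bounded functions the estimate (\ref{tame}) is linear in the $X_2$ norm. This turns (\ref{ext0})
directly into the desired criterion.

\begin{lem}\label{lem_inf}
The function $u$ from Lemma \ref{lem_ex} satisfies (\ref{ext}).
\end{lem}
\proof
Let $c_1:=\sup_{t\ge0}\|h(t)\|_{X_2}$ and, with $C$ from (\ref{tame}),
\[
  a(t):=b+C\Big\{\|g'(u(t))\|_{L^\infty(\Om)}+\|g''(u(t))\|_{L^\infty(\Om)}\|u(t)\|_{L^\infty(\Om)}\Big\}.
\]
By (F1), $a$ is continuous on $[0,\tm)$. From (\ref{V}), (F2) and (\ref{tame}) we obtain
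$\|u(t)\|_{X_2}\le c_1+\int_0^ta(s)\|u(s)\|_{X_2}\,ds$, so that by Gronwall's lemma,
\begin{equation}\label{gr}
  \|u(t)\|_{X_2}\le c_1\exp\Big(\int_0^ta(s)\,ds\Big)\qquad\mbox{for all }t\in[0,\tm).
\end{equation}
If both $\tm$ and $\limsup_{t\nearrow\tm}\|u(t)\|_{L^\infty(\Om)}$ were finite, then $a$ would be bounded,
and (\ref{gr}) would contradict (\ref{ext0}).
\qed

{\bf Remark.} \quad In the acoustic case $f(u)=ku^2$, the function $a$ is bounded by a multiple of
$1+\|u(t)\|_{L^\infty(\Om)}$. Hence (\ref{gr}) shows that $\tm<\infty$ even forces
$\int_0^{\tm}\|u(t)\|_{L^\infty(\Om)}\,dt=\infty$.

\section{Regularity and uniqueness. Proof of Theorem \ref{theo1}}\label{sec4}

It remains to pass between (\ref{V}) and (\ref{0}). A first time derivative is gained by comparing $u$
with its translates.

\begin{lem}\label{lem_lip}
The function $u$ from Lemma \ref{lem_ex} belongs to $W^{1,\infty}_{loc}([0,\tm);X_2)$.
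\end{lem}
\proof
Fix $T\in(0,\tm)$, and let $\ell$ be a Lipschitz constant of $g$ on the bounded set $u([0,T])\subset X_2$.
Let $\delta\in(0,T)$ and $t\in[0,T-\delta]$. Splitting the integral for $u(t+\delta)$ at $s=\delta$ and
shifting the variable in its second part, we find that
\begin{align*}
  u(t+\delta)-u(t)
  &=h(t+\delta)-h(t)+\int_0^\delta\Big\{\cos\big((t+\delta-s)\Lam\big)g(u(s))-bu(s)\Big\}\,ds\\
  &\quad+\int_0^t\Big\{\cos\big((t-s)\Lam\big)\big[g(u(s+\delta))-g(u(s))\big]
     -b\big[u(s+\delta)-u(s)\big]\Big\}\,ds .
\end{align*}
Since $h'$, $u$ and $g(u)$ are bounded in $X_2$ on $[0,T]$, there is $c_1>0$, independent of $\delta$,
such that $d(t):=\|u(t+\delta)-u(t)\|_{X_2}$ satisfies $d(t)\le c_1\delta+(\ell+b)\int_0^td(s)\,ds$.
Gronwall's lemma gives $d(t)\le c_1e^{(\ell+b)T}\delta$, and the claim follows from (F3).
\qed

All further regularity comes from the linear wave equation. The next lemma is a form of Duhamel's
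principle, and we include its proof.

\begin{lem}\label{lem_wave}
Let $T\in(0,\infty]$ and $F\in W^{1,\infty}_{loc}([0,T);X_2)$. Then the problem
\begin{equation}\label{wave}
  p_{tt}+\Lam^2(p+F)=0,\qquad p(0)=p_0,\qquad p_t(0)=p_1,
\end{equation}
has exactly one solution $p\in W^{2,\infty}_{loc}([0,T);X_0)\cap L^\infty_{loc}([0,T);X_2)$.
It belongs to $C^k([0,T);X_{2-k})$ for $k\in\{0,1,2\}$, and
\begin{equation}\label{duh}
  u_0+\int_0^t(p+F)(s)\,ds=h(t)+\int_0^t\cos\big((t-s)\Lam\big)F(s)\,ds
  \qquad\mbox{for all }t\in[0,T).
\end{equation}
\end{lem}
\proof
The $i$-th Fourier coefficient of the difference of two solutions solves $\eta''+\omega_i^2\eta=0$ with
$\eta(0)=\eta'(0)=0$. This proves uniqueness.

For existence, note that the right-hand side of (\ref{duh}) equals $u_0$ at $t=0$. Writing its integral as
$\int_0^t\cos(s\Lam)F(t-s)\,ds$, we see that its derivative is
\[
  z(t):=\cos(t\Lam)\big(p_0+F(0)\big)+\Lam^{-1}\sin(t\Lam)p_1+\int_0^t\cos\big((t-s)\Lam\big)F_t(s)\,ds .
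\]
Hence $p:=z-F$ satisfies (\ref{duh}) and $p(0)=p_0$. When $p$ is differentiated, the two terms
$\pm F_t(t)$ cancel, and we get
\[
  p_t(t)=-\Lam\sin(t\Lam)\big(p_0+F(0)\big)+\cos(t\Lam)p_1-\int_0^t\Lam\sin\big((t-s)\Lam\big)F_t(s)\,ds .
\]
Thus $p_t(0)=p_1$, and one more differentiation yields $p_{tt}=-\Lam^2z=-\Lam^2(p+F)$.

To justify these three differentiations, observe that they are elementary for each Fourier coefficient.
By (\ref{p01}), (F2) and dominated convergence, the expressions found for $z$, $p_t$ and $p_{tt}$ are
continuous with values in $X_2$, $X_1$ and $X_0$, respectively. The integrated identities therefore hold in
these spaces, which also gives the asserted regularity.
\qed

Choosing $F=g(u)$ links the two problems in both directions.

\begin{lem}\label{lem_equiv}
Let $T\in(0,\infty]$. A function $u$ is a strong solution of (\ref{0}) in $\Om\times(0,T)$ if and only if
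it belongs to $W^{1,\infty}_{loc}([0,T);X_2)$ and solves (\ref{V}) on $[0,T)$. In this case,
$u\in C^{k+1}([0,T);X_{2-k})$ for $k\in\{0,1,2\}$.
\end{lem}
\proof
Under either hypothesis $u\in W^{1,\infty}_{loc}([0,T);X_2)$. By Lemma \ref{lem_g} and (F3), $F:=g(u)$
lies in the same space, so that Lemma \ref{lem_wave} applies. We also note that if
$u\in C^1([0,T);C^0(\bom))\cap C^2([0,T);X_0)$, then the chain and product rules give
\begin{equation}\label{Ftt}
  F\in C^2([0,T);X_0),\qquad F_t=g'(u)u_t,\qquad F_{tt}=g'(u)u_{tt}+g''(u)u_t^2 .
\end{equation}
In particular, by (\ref{bg}), the equations (\ref{00}) and (\ref{W}) are equivalent within the class
(\ref{regS}).

Let $u$ be a strong solution. By (\ref{regS}) and (\ref{Ftt}), $p:=u_t+bu-F$ lies in the uniqueness class
of Lemma \ref{lem_wave}, and by (\ref{W}) and (\ref{p01}) it solves (\ref{wave}). Hence (\ref{duh}) holds.
Its left-hand side equals $u(t)+b\int_0^tu(s)\,ds$, so this is (\ref{V}).

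Conversely, let $u\in W^{1,\infty}_{loc}([0,T);X_2)$ solve (\ref{V}), and let $p$ be the solution of
(\ref{wave}). Comparing (\ref{V}) with (\ref{duh}) gives
$u(t)+b\int_0^tu(s)\,ds=u_0+\int_0^t(p+F)(s)\,ds$. Thus $u(0)=u_0$ and
\begin{equation}\label{ut}
  u_t=p+F-bu\in C^0([0,T);X_2).
\end{equation}
By (F1) and the last part of Lemma \ref{lem_g}, it follows that $F_t=g'(u)u_t\in C^0([0,T);X_1)$, whence
\begin{equation}\label{utt}
  u_{tt}=p_t+g'(u)u_t-bu_t\in C^0([0,T);X_1).
\end{equation}
Now (\ref{Ftt}) applies, and (\ref{ut}) shows that $u_t\in C^2([0,T);X_0)$. This is the claimed
regularity, which includes (\ref{regS}). At $t=0$, (\ref{ut}) and (\ref{utt}) reduce to $u_t(0)=u_1$ and
$u_{tt}(0)=u_2$ by (\ref{p01}). Finally, inserting (\ref{ut}) into (\ref{wave}) gives (\ref{W}), and hence
(\ref{00}).
\qed

The first theorem is now a matter of collecting these statements.

\proofof{theo1}
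Take $\tm$ and $u$ from Lemma \ref{lem_ex}. By Lemmas \ref{lem_lip} and \ref{lem_equiv}, $u$ is a strong
solution fulfilling (\ref{reg}), and Lemma \ref{lem_inf} gives (\ref{ext}). By Lemma \ref{lem_equiv}, any
strong solution is a continuous $X_2$-valued solution of (\ref{V}), and so it is a restriction of $u$ by
Lemma \ref{lem_ex}.
\qed

\section{Blow-up in finite time. Proof of Theorem \ref{theo2}}\label{sec5}

On the first eigenmode, the kernel in (\ref{V}) is positive for short times. Kaplan's method can
therefore be applied directly to (\ref{V}).

\begin{lem}\label{lem_bu}
Assume (\ref{f1}). For each $T_0>0$ there is $K_0(T_0)>0$ such that $\tm\le T_0$ whenever
\begin{equation}\label{sign}
  \io u_0e_1>K_0(T_0),\qquad \io p_0e_1\ge0\qquad\mbox{and}\qquad \io p_1e_1\ge0 .
\end{equation}
\end{lem}
\proof
Let $T:=\min\{T_0,\frac{\pi}{3\omega_1}\}$ and $\kappa:=\io e_1$. By (\ref{bg}) and (\ref{f1}), we can
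choose $\xi_1>0$ so large that
\begin{equation}\label{xi1}
  \frac12g(\xi)-b\xi\ge\frac{f(\xi)}{4\tau}>0\quad\mbox{for all }\xi\ge\xi_1
  \qquad\mbox{and}\qquad
  \int_{\xi_1}^\infty\frac{d\xi}{f(\xi)}<\frac{T}{4\tau}.
\end{equation}
On $[\xi_1,\infty)$ the function $g$ is then positive, and $f$ is increasing, since
$f'(\xi)\ge f(\xi)/\xi$ by convexity and (\ref{f}). Set $K_0(T_0):=\kappa\xi_1$, assume (\ref{sign}), and
suppose that $\tm>T$.

The function $y(t):=\frac1\kappa\io u(t)e_1$ is continuous on $[0,T]$, and $y(0)>\xi_1$. By (\ref{h}) and
(\ref{sign}),
\[
  \frac1\kappa\io h(t)e_1=y(0)+\frac{\sin(\omega_1t)}{\kappa\omega_1}\io p_0e_1
  +\frac{1-\cos(\omega_1t)}{\kappa\omega_1^2}\io p_1e_1\ge y(0)\qquad\mbox{for all }t\in[0,T].
\]
As $g$ is convex, Jensen's inequality gives $\frac1\kappa\io g(u(s))e_1\ge g(y(s))$. Moreover,
$\cos(\omega_1(t-s))\ge\frac12$ for $0\le s\le t\le T$. Testing (\ref{V}) with $e_1/\kappa$ thus yields
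\[
  y(t)\ge y(0)+\int_0^t\Big\{\cos\big(\omega_1(t-s)\big)g(y(s))-by(s)\Big\}\,ds
  \qquad\mbox{for all }t\in[0,T].
\]
If $t\in[0,T]$ is such that $y\ge\xi_1$ on $[0,t]$, then by (\ref{xi1}) this implies that
\begin{equation}\label{Y}
  y(t)\ge Y(t):=y(0)+\frac1{4\tau}\int_0^tf(y(s))\,ds\ge y(0)>\xi_1 .
\end{equation}
So there is no first time in $[0,T]$ at which $y$ equals $\xi_1$, and (\ref{Y}) holds on all of $[0,T]$.
Consequently $4\tau Y'=f(y)\ge f(Y)>0$ on $[0,T]$, and
\[
  \frac{T}{4\tau}\le\int_0^T\frac{Y'(t)}{f(Y(t))}\,dt\le\int_{\xi_1}^\infty\frac{d\xi}{f(\xi)},
\]
contrary to (\ref{xi1}). Hence $\tm\le T\le T_0$.
\qed

It only remains to choose the other two thresholds so that (\ref{sign}) holds.

\proofof{theo2}
Take $K_0(T_0)$ from Lemma \ref{lem_bu}, write $m:=|\io u_1e_1|$, and define
\begin{align*}
  K_1(u_0)&:=1+\|u_0\|_{L^\infty(\Om)}+\frac1\tau\io|f(u_0)-\alpha u_0|\,e_1,\\
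  K_2(u_1)&:=1+\frac1\tau\max_{|\xi|\le m}|f'(\xi)-\alpha|\cdot\io|u_1|\,e_1 .
\end{align*}
If (\ref{large}) holds, then $\|u_0\|_{L^\infty(\Om)}\le m$. Since by (\ref{bg}) and (\ref{p01}),
\[
  p_0=u_1-\frac{f(u_0)-\alpha u_0}{\tau}\qquad\mbox{and}\qquad
  p_1=u_2-\frac{f'(u_0)-\alpha}{\tau}\,u_1,
\]
we see that (\ref{large}) implies (\ref{sign}). Lemma \ref{lem_bu} gives $\tm\le T_0$, and (\ref{ext})
completes the proof.
\qed

\end{document}
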